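\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\bf\Large Lebesgue Constants of Leja Points: a Quasi-Polynomial Bound and the Failure of Polynomial Growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\em Abstract:} {\small Leja points are the greedy energy points of the logarithmic kernel. Their Lebesgue constants $\Lambda_n$ are known to be subexponential on planar compact sets of positive capacity, and polynomially bounded on uniformly perfect subsets of the line. We prove that $\Lambda_n\le\exp(C\log^3(2n))$ on every planar continuum, with $C$ absolute, and that a bound of this form holds on every compact set with a Markov inequality. We also prove that polynomial growth \textit{fails} in the plane: on a typical Jordan curve, in the sense of Baire category, $\limsup\log\Lambda_n/\log n=\infty$. The upper bound rests on a dimension-free estimate for greedy points of kernels satisfying the complete maximum principle.}

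\section{Introduction, background results and notation}

This paper concerns the stability of polynomial interpolation at greedy energy points. We ask how fast the Lebesgue constants can grow on a general planar compact set and, in particular, whether their growth is always polynomial when the set is connected.

Let $k$ be a symmetric lower semicontinuous kernel on a compact Hausdorff space $K$. A sequence $(a_n)_{n\ge1}\subset K$ is a \textit{greedy $k$-energy sequence} if, for each $n\ge2$, the point $a_n$ minimizes on $K$ the potential
\[
U_n(x):=\sum_{i<n}k(x,a_i).
\]
The \textit{Wiener energy} $w(K)$ is the least value of $\iint k\,d\mu\,d\mu$ over probability measures on $K$. L\'opez Garc\'ia and Saff \cite[Theorem 2.1]{LS} found the first-order behavior of these potentials.

\begin{theo}\label{thLS}
If $k$ satisfies the maximum principle and $w(K)<\infty$, then $U_n(a_n)/n\to w(K)$.
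\end{theo}

For an infinite compact set $K\subset\C$ and $k(x,y)=-\log|x-y|$ one obtains the \textit{Leja sequences} \cite{Edrei,Leja}. With $\|\cdot\|$ the supremum norm on $K$, they are defined by
\[
|p_n(a_{n+1})|=\|p_n\|,\qquad p_n(z):=\prod_{i\le n}(z-a_i).
\]
If only $|p_n(a_{n+1})|\ge\tau\|p_n\|$ is required, where $0<\tau\le1$, we speak of a \textit{$\tau$-Leja sequence}. These points are widely used as nested interpolation nodes (see \cite{Reichel}). The norm of the interpolation operator is the \textit{Lebesgue constant}
\[
\Lambda_n:=\max_{z\in K}\sum_{i=1}^n\Big|\frac{p_n(z)}{(z-a_i)\,p_n'(a_i)}\Big|.
\]
On the disk, where Leja sequences are explicit, $\Lambda_n$ grows polynomially \cite{CP}. For general sets the following is known.

\begin{theo}\label{thknown}
Consider a Leja sequence on a compact set $K\subset\C$.
\begin{itemize}
\item[(i)] If $K$ has positive capacity, then $\Lambda_n^{1/n}\to1$.
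\item[(ii)] If $K\subset\R$ is uniformly perfect, then $\Lambda_n=O(n^A)$ for some $A=A(K)$.
\end{itemize}
\end{theo}

Part (i) is due to Totik \cite{Totik}, after Taylor and Totik \cite{TT} had treated a large class of sets. Part (ii) is due to Andrievskii and Nazarov \cite{AN}, and their exponent was lowered by Pouchol \cite{Pouchol}. Here $K$ is \textit{uniformly perfect} if, for some $c>0$, it meets every annulus $cr\le|z-x|\le r$ with $x\in K$ and $0<r<\diam K$. Every continuum (compact connected set with more than one point) has this property. It is pointed out in \cite{AN} that the key lemma behind (ii) fails for complex points, and the planar case is left open there.

Our upper bound involves the \textit{Markov factor}
\[
M_n:=\diam K\cdot\sup\{\|p'\|:\ \deg p\le n,\ \|p\|\le1\}.
\]
The polynomials $(z-a)^n$, $a\in K$, show that $M_n\ge n$. A theorem of Pommerenke \cite{Pom59} gives
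\begin{equation}\label{markov}
M_n\le2e\,n^2\qquad\text{for every continuum }K.
\end{equation}

We need three more classical facts. First, if $\Psi(w)=w+O(1)$ is univalent in $|w|>1$, then Goluzin's inequality \cite[Chapter 4]{Duren} states that
\begin{equation}\label{goluzin}
\Big|\log\frac{\Psi(w)-\Psi(w')}{w-w'}\Big|\le\log\frac1{1-r^{-2}},\qquad |w|,|w'|\ge r>1.
\end{equation}
Second, consider uniformly bounded, uniformly locally connected continua that have connected complements and contain a fixed disk. The conformal maps of $|w|>1$ onto their complements that fix $\infty$ are equicontinuous on $1\le|w|\le2$ \cite[\S2.2]{Pom92}. Third, let $\phi$ be entire of exponential type at most $\sigma$, with $|\phi|\le M$ on $\R$. Then $|\phi(x+iy)|\le Me^{\sigma|y|}$, and if $\phi$ is real on $\R$ we have the Duffin--Schaeffer inequality
\begin{equation}\label{DS}
\phi'(x)^2+\sigma^2\phi(x)^2\le\sigma^2M^2,\qquad x\in\R;
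\end{equation}
see \cite[Chapters 6 and 11]{Boas}.

Throughout, $C$ denotes absolute constants, $D(a,r)$ is an open disk, and $\osc u:=\max u-\min u$. The results are stated in Section \ref{main} and proved in Sections \ref{pf1}--\ref{pf3}.

\section{Main results}\label{main}

\subsection{Kernels satisfying the complete maximum principle}\label{sub1}

\begin{defn}
A real symmetric matrix $G$ satisfies the \textit{complete maximum principle} if for every real vector $c$ and every index $l$,
\begin{equation}\label{CMP}
(Gc)_l\le\max\big(\{0\}\cup\{(Gc)_i:\ c_i>0\}\big).
\end{equation}
A real-valued kernel satisfies it if all finite matrices $(k(x_i,x_l))$ do.
\end{defn}

Green functions of finite networks are the basic examples. For such kernels the usual energy argument gives $U_n=nw(K)+O(\sqrt n)$. Our first result replaces $\sqrt n$ by $\log^2n$, with a constant that does not depend on the space.

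\begin{theo}\label{thkernel}
Let $k$ be a continuous, real-valued, symmetric kernel on $K$ that satisfies the complete maximum principle, and let $L:=\max_Kk(x,x)$. Then every greedy $k$-energy sequence satisfies
\[
\max_{x\in K}|U_{n+1}(x)-n\,w(K)|\le CL\log^2(2n),\qquad n\ge1.
\]
\end{theo}

\subsection{An upper bound for Leja points on arbitrary planar sets}\label{sub2}

\begin{theo}\label{thupper}
For every infinite compact set $K\subset\C$ and every $\tau$-Leja sequence on $K$,
\[
\log\Lambda_n\le C\log^2(2n)\,\log(2M_n/\tau),\qquad n\ge1.
\]
\end{theo}

In view of \eqref{markov} we obtain the following.

\begin{co}\label{coupper}
Every Leja sequence on every planar continuum satisfies
\[
\Lambda_n\le\exp\big(C\log^3(2n)\big).
\]
The same holds, with a constant depending on $K$, whenever $M_n$ grows at most polynomially.
\end{co}

The second assertion covers all sets with a H\"older continuous Green function, and hence all uniformly perfect sets.

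\subsection{Failure of polynomial growth}\label{sub3}

Let $\mathcal J$ be the space of Jordan curves, that is, of continuous injections of the unit circle into $\C$, with the uniform metric. It is a $G_\delta$ subset of a Banach space, so Baire's theorem applies to it. We call a Leja sequence \textit{standard} if $a_1$ is a point of $K$ of largest modulus. Our main result shows that Theorem \ref{thknown}(ii) has no planar analogue.

\begin{theo}\label{thlower}
There is a dense $G_\delta$ subset of $\mathcal J$ such that, on each of its curves, every standard Leja sequence satisfies
\[
\limsup_{n\to\infty}\frac{\log\Lambda_n}{\log n}=\infty.
\]
\end{theo}

By the maximum modulus principle, the same is true for the closed domains bounded by these curves.

\medskip
\noindent\textbf{Remark:} The worst growth on continua is therefore faster than every power of $n$ and no faster than $\exp(C\log^3n)$. We do not determine its exact order, and Theorem \ref{thlower} makes no claim about smooth curves.

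\section{Proofs of results from Subsection \ref{sub1}}\label{pf1}

Both upper bounds follow from a statement about matrices.

\begin{prop}\label{propmatrix}
Let $G$ be an $n\times n$ matrix satisfying the complete maximum principle, with $G_{ii}\le L$ for all $i$, where $L>0$. Define vectors $u_1,\dots,u_{n+1}\in\R^n$ by $u_j(l):=\sum_{i<j}G_{li}$. If
\begin{equation}\label{greedy}
u_j(j)\le\min u_j+L,\qquad1\le j\le n,
\end{equation}
then $\osc u_j\le CL\log^2(2n)$ for $1\le j\le n+1$.
\end{prop}

As in \cite{AN}, and its probabilistic formulation in \cite{Pouchol}, we use the greedy property along a random chain of indices. Our chain is the sequence of records of a reversible Markov chain. Its length is controlled by an entropy estimate in the spirit of the Varopoulos--Carne bound \cite{Carne}. The proof itself uses only linear algebra and convexity.

\begin{proof}
\textit{Step 1: factorization.} Taking $c=\pm e_i$ in \eqref{CMP} gives $0\le G_{il}\le L$. Let $\epsilon>0$ and $y=(G+\epsilon I)c$. If $y_i=\max(0,\max y)$, then $c_i\ge0$, since otherwise $(Gc)_i>y_i$ would violate \eqref{CMP}. Apply this to $y=0$, $y=\mathbf1$ and $y=-e_l$. We find that $G+\epsilon I$ is invertible, and that its inverse has nonnegative row sums and nonpositive off-diagonal entries. The same holds for all principal submatrices. In particular $G$ is positive semidefinite.

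From now on we replace $G$ by $G+LI$. This preserves \eqref{greedy} and changes each oscillation by at most $L$. The maximum of $u_{j+1}$ is still attained at an index $l\le j$, as it was by \eqref{CMP}.

Take the first row of the inverse of $(G_{il})_{i,l\ge j}$, divide it by its diagonal entry, and write the result as $e_j-\sum_{l>j}Q_{jl}e_l$. This defines a strictly upper triangular matrix $Q\ge0$ with
\[
\epsilon_j:=1-\sum_lQ_{jl}\ge0,
\]
such that $B:=(I-Q)G$ is lower triangular. The matrix $(I-Q)G(I-Q)^T$ is symmetric and lower triangular, hence diagonal, with entries $c_j:=B_{jj}\in[L,2L]$. Setting $R:=(I-Q)^{-1}\ge0$, we get
\begin{equation}\label{factor}
B_{ji}=c_jR_{ij}\ge0.
\end{equation}

The numbers $\lambda_j:=\min u_j$ are nondecreasing. The $j$-th entry of $(I-Q)(u_{n+1}-u_j)$ is $\sum_{i\ge j}B_{ji}=c_j$. That of $(I-Q)(u_j-\lambda_j\mathbf1)$ is at most $L$, by \eqref{greedy}. Hence all entries of $(I-Q)(u_{n+1}-\lambda_{n+1}\mathbf1)$ are at most $3L$. Fix an index $k$ and put $\alpha_j:=R_{kj}$. Then
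\begin{equation}\label{records}
u_{n+1}(k)-\lambda_{n+1}\le3L\sum_j\alpha_j.
\end{equation}

\textit{Step 2: an entropy bound.} Put $w_i:=(n+1-i)^{-2}$ and $\beta_j:=\sum_iw_iR_{ij}$. Then
\[
\alpha=e_k+Q^T\alpha,\qquad\beta=w+Q^T\beta,\qquad\sum_j\epsilon_j\alpha_j=1,\qquad\sum_j\epsilon_j\beta_j=\sum_iw_i<2.
\]
In particular $\alpha_j=0$ for $j<k$, $\alpha_k=1$ and $\alpha_n\le1$. For $j>k$ with $\alpha_j>0$, the log-sum inequality gives
\[
\sum_iQ_{ij}\alpha_i\log\frac{\alpha_i}{\beta_i}\ge\alpha_j\log\frac{\alpha_j}{\beta_j-w_j}\ge\alpha_j\log\frac{\alpha_j}{\beta_j}+\frac{\alpha_jw_j}{\beta_j}.
\]
Summing over $j>k$ and using Jensen's inequality, we obtain
\begin{equation}\label{entropy}
\sum_j\frac{\alpha_jw_j}{\beta_j}\le1+\log\frac1{\beta_k}+\sum_i\epsilon_i\alpha_i\log\frac{\beta_i}{\alpha_i}\le1+\log(2n^2).
\end{equation}

\textit{Step 3: an occupation bound.} Let $H:=\max_{j\le n+1}\osc u_j$. Normalizing $G^{-1}\mathbf1$ gives a probability vector $\gamma$ with $G\gamma=\omega\mathbf1$, $\omega>0$. Since $\langle\gamma,u_j\rangle=(j-1)\omega$, every entry of $u_j$ is within $H$ of $(j-1)\omega$.

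Let $s\ge1$ be an integer with $m:=n+1-s>k$. The row vector $\sum_{j<m}\alpha_j(e_j-Q_{j\cdot})$ equals $e_k-\mu$, where $\mu\ge0$ has total mass $|\mu|\le1$. Put
\[
h(i):=\sum_{j<m}\alpha_jB_{ji}=\big(G(e_k-\mu)\big)_i\ge0.
\]
For every interval of indices $I=[i_0,i_1)$,
\[
\sum_{i\in I}h(i)=\langle e_k-\mu,\,u_{i_1}-u_{i_0}\rangle
\]
is within $4H$ of $(1-|\mu|)\,\omega\card I$. Since $h$ vanishes on $[m,n]$, we have $(1-|\mu|)\,\omega s\le4H$. So the sum of $h$ over any $s$ or fewer consecutive indices is at most $8H$, and
\[
\sum_iw_ih(i)\le8H\sum_{\nu\ge1}(\nu s)^{-2}\le14H/s^2.
\]
By \eqref{factor}, the left side equals $\sum_{j<m}\alpha_jc_j\beta_j$. Therefore the sum of $\alpha_jc_j\beta_j/w_j$ over $s<n+1-j\le2s$ is at most $56H$. Taking $s=1,2,4,\dots$ yields
\begin{equation}\label{occupation}
\sum_{j<n}\frac{\alpha_j\beta_j}{w_j}\le C\,\frac HL\log(2n).
\end{equation}

\textit{Step 4: conclusion.} By \eqref{records}--\eqref{occupation} and the Cauchy--Schwarz inequality,
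\[
\osc u_{n+1}\le X:=3L+C\sqrt{LH}\,\log(2n).
\]
The same argument, applied to the leading $j\times j$ block of $G$, shows that $u_{j+1}$ oscillates by at most $X$ on $\{1,\dots,j\}$. Hence, for $j\le n$,
\[
\max u_j\le\max u_{j+1}\le u_{j+1}(j)+X\le\lambda_j+3L+X.
\]
Thus $H\le6L+C\sqrt{LH}\log(2n)$, which gives $H\le CL\log^2(2n)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thkernel}.} We may assume $L>0$. The function $U_{n+1}$ has its minimum at $a_{n+1}$ and, by \eqref{CMP}, its maximum at one of $a_1,\dots,a_n$. Proposition \ref{propmatrix}, applied to $(k(a_i,a_l))_{i,l\le n+1}$, gives $\osc U_{n+1}\le CL\log^2(2n)$.

It remains to place $nw(K)$ between the extreme values. We have $\max U_{n+1}\ge\frac1n\sum_{i,l\le n}k(a_i,a_l)\ge nw(K)$. The potential of an equilibrium measure $\mu$ is at most $w(K)$ on the support of $\mu$ \cite[Theorem 2.4]{Fuglede}. Approximating $\mu$ by discrete measures on its support and using \eqref{CMP}, we extend this bound to $K$. Hence $\min U_{n+1}\le\int U_{n+1}\,d\mu\le nw(K)$. \hfill$\Box$

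\section{Proofs of results from Subsection \ref{sub2}}\label{pf2}

The next lemma is a form of the discretization of Green functions due to Lyons and Sullivan \cite{LySu} and Ballmann and Ledrappier \cite{BL}. We give a direct proof.

\begin{lem}\label{lemgreen}
Let $g(x,y)=-\log|x-y|+h(x,y)$ be the Green function of a disk $\Omega$, and let the closed disks $\overline D(a_i,8\rho)\subset\Omega$ be disjoint. Put $G_{il}:=g(a_i,a_l)$ for $i\ne l$ and $G_{ii}:=-\log\rho+h(a_i,a_i)$. Then $G$ satisfies the complete maximum principle.
\end{lem}

\begin{proof}
Let $u=\sum_ic_ig(\cdot,a_i)$, so that $(Gc)_l$ is the mean of $u$ on the circle $|z-a_l|=\rho$. Let $S\ge0$ be the maximum of $u$ on $\overline\Omega\setminus\bigcup_{c_i>0}D(a_i,4\rho)$. If $c_l\le0$, then $(Gc)_l\le S$.

Suppose $S>0$. By subharmonicity, $S=u(z)$ at a point with $|z-a_i|=4\rho$ and $c_i>0$. The function $v=S-u+c_i\log(8\rho/|\cdot-a_i|)$ is harmonic on $\overline D(a_i,8\rho)$ and nonnegative on its boundary. By Harnack's inequality,
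\[
S-(Gc)_i+c_i\log8=v(a_i)\le3v(z)=3c_i\log2.
\]
Thus $S\le(Gc)_i$, which proves \eqref{CMP}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thupper}.} Assume $\diam K=1$ and write $M=M_n$. By Taylor's formula,
\begin{equation}\label{taylor}
|p(z)-p(a)|\le(e^{M|z-a|}-1)\|p\|,\qquad a\in K,\quad\deg p\le n.
\end{equation}
Hence $a_1,\dots,a_{n+1}$ are more than $\tau/(2M)$ apart. Apply Lemma \ref{lemgreen} to these points, with $\rho=\tau/(32M)$ and $\Omega=D(a_1,2n+2)$. On $K\times K$ we have $h=\log(2n+2)+O(n^{-2})$. So, for $0\le j\le n$,
\[
u_{j+1}(l)=j\log(2n+2)+O(1)-
\begin{cases}\log|p_j(a_l)|,&l>j,\\ \log(\rho|p_j'(a_l)|),&l\le j,\end{cases}
\]
with absolute implied constants. Both $|p_j(a_l)|$ and $\rho|p_j'(a_l)|$ are at most $\|p_j\|\le|p_j(a_{j+1})|/\tau$. Since $M\ge n$, Proposition \ref{propmatrix} applies with $L=C\log(2M/\tau)$. It gives
\[
\|p_n\|\le\rho\,|p_n'(a_l)|\exp\big(CL\log^2(2n)\big),\qquad l\le n.
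\]
Finally, $|p_n(z)/(z-a_l)|\le eM\|p_n\|$ on $K$. This is trivial if $|z-a_l|\ge1/M$, and follows from \eqref{taylor} otherwise. Hence $\Lambda_n\le n\exp(CL\log^2(2n))$. \hfill$\Box$

\section{Proofs of results from Subsection \ref{sub3}}\label{pf3}

We first construct a rational function $f$ whose poles lie in $J$ layers around the origin. We then construct a comb with $N$ teeth, such that the polynomial vanishing at the tips of the teeth is close in modulus to a multiple of $f$ inside the comb. Every Leja point turns out to be either a tip or a point that almost cancels a pole. The poles are cancelled from the innermost layer outwards, and in the end $p_n$ is of relative size about $e^{-J}$ near the origin. The layers leave a sector free, and this allows $\log N$ to be much smaller than $J$. The layers were suggested by the geometric sequence that limits the method of \cite[Section 3]{AN}.

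\subsection{Two inequalities}

\begin{lem}\label{lemcircle}
Let $Q$ be a nonconstant polynomial with all its zeros on the unit circle. Then
\[
|Q(z)|\ge e^{-1/2}(|z|-1)\min_{Q(\zeta)=0}|Q'(\zeta)|,\qquad|z|>1.
\]
\end{lem}

\begin{proof}
Let $\zeta_l=e^{i\theta_l}$, $1\le l\le d$, be the zeros. We may assume that $z=r>1$ minimizes $|Q|$ on $|z|=r$. Put $a=(r+1/r)/2$, so that $|re^{i\theta}-\zeta_l|^2=2r(a-\cos(\theta-\theta_l))$. The first and second derivative tests give
\[
\sum_l\frac{\sin\theta_l}{a-\cos\theta_l}=0,\qquad\sum_l\frac{a\cos\theta_l-1}{(a-\cos\theta_l)^2}\ge0.
\]
So $a\cos\theta_1\ge1$, say. Then
\[
x_l:=\frac{r|\zeta_1-\zeta_l|^2}{|r-\zeta_l|^2}=\frac{1-\cos(\theta_1-\theta_l)}{a-\cos\theta_l}\le\cos\theta_1-\frac{\sin\theta_1\sin\theta_l}{a-\cos\theta_l},
\]
and hence $\sum_lx_l\le d$. The arithmetic-geometric mean inequality gives $\prod_{l\ge2}x_l\le e$. Therefore $|Q'(\zeta_1)|^2\le e\,|Q(r)|^2/|r-\zeta_1|^2$.
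\end{proof}

The second lemma describes the comb on the scale of its teeth.

\begin{lem}\label{lemmodel}
Let $\sigma>0$, and let $\phi$ be an entire function of exponential type at most $\sigma$, real and bounded on $\R$. Assume that its zeros are simple and form a proper subset of $\Z$. Put $F(t):=e^{-i\sigma t}\phi(t)$ and $\mu:=\sup_\Z|F|$. Then there is $c>0$ such that
\[
|F(k-iy)|\le\mu-cy\quad(k\in\Z,\ 0\le y\le1),\qquad|F(x-i)|\le\mu-c\quad(x\in\R).
\]
\end{lem}

\begin{proof}
Let $M=\sup_\R|\phi|$ and $V=\{v\in\Z:\phi(v)\ne0\}$. By Hadamard's factorization, $\log|\phi(x)/\sin\pi x|$ has second derivative $\sum_{v\in V}(x-v)^{-2}>0$. This function majorizes $\log|\phi|$, with equality at the half-integers. Hence $M$ is the supremum of $|\phi(v+x)|$ over $v\in V$ and $|x|\le1/2$.

Put $h(x)=\log\frac{\sin\pi x}{\pi x}$. For $v\in V$ the function $\log|\phi(v+x)|-h(x)$ is convex on $(-1,1)$, so
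\[
\log|\phi(v)|\ge\log|\phi(v+x)|-x\,\frac{\phi'(v+x)}{\phi(v+x)}-\big(h(x)-xh'(x)\big).
\]
The last bracket increases with $|x|$ and equals $\log(2e/\pi)$ at $|x|=1/2$. By \eqref{DS}, $\phi'\to0$ as $|\phi|\to M$. Thus $\mu\ge\pi M/(2e)$. If $\sigma\le1$, then also $\mu\ge M\cos(\sigma/2)$, because $\arccos(\phi/M)$ is $\sigma$-Lipschitz by \eqref{DS}. Using the first bound for $\sigma\ge1$ and the second for $\sigma\le1$, we get
\begin{equation}\label{mu}
\mu>\tfrac12M(1+e^{-2\sigma}).
\end{equation}

By \eqref{DS}, $F'+2i\sigma F=e^{-i\sigma t}(\phi'+i\sigma\phi)$ has modulus at most $\sigma M$ on $\R$, and hence in the lower half-plane. Integrating along a vertical line gives
\[
|F(x-iy)|\le|F(x)|e^{-2\sigma y}+\tfrac12M(1-e^{-2\sigma y}).
\]
Together with \eqref{mu}, this proves both assertions.
\end{proof}

\subsection{The construction}

Let $E$ be a closed polygonal Jordan domain with $3\in E\subset\{\re z\ge3\}$. Fix a large integer $\kappa$ and put $m:=10^4\kappa$, $b:=e^{1/\kappa}$. The construction depends on an integer $J\to\infty$, and all statements below are for $J$ sufficiently large. The symbols $c$, $O$, $o$, $\asymp$ may depend on $m$ and $E$, and are uniform in everything else.

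\medskip
\textit{The poles.} Let $\vartheta:=1-1/m$. Define $\theta_\nu\in(-\pi,\pi)$ and $P$ by
\[
\sin\frac{\theta_\nu}2=\vartheta\cos\frac{(2\nu-1)\pi}{2m},\qquad\zeta_\nu:=e^{i\theta_\nu},\qquad P(z):=\prod_{\nu=1}^m(1-z/\zeta_\nu).
\]
Then $|P(e^{i\theta})|=2\vartheta^m|T_m(\vartheta^{-1}\sin\frac\theta2)|$, where $T_m$ is the Chebyshev polynomial. It follows that
\begin{equation}\label{nodes}
|P'(\zeta_\nu)|\ge m\vartheta^{m-1}\ge m/e,\qquad0<|\theta_\nu|\le\theta_1\le\pi-2\sqrt{2/m}.
\end{equation}
Put $r_j:=b^{j-J}$, $s:=r_0/\kappa$ and $\delta:=J^{-2}$. For $1\le j\le J$, the $m$ points $\xi=r_j\zeta_\nu$ are the \textit{poles of layer $j$}. For such a pole we set
\[
\rho_\xi:=\frac{\delta}{|\Pi_j'(\xi)|},\qquad\text{where}\quad\Pi_j(z):=\prod_{i=j}^JP(z/r_i).
\]
Since $P(0)=1$, we have $\rho_\xi\asymp\delta|\xi|$. There are $mJ$ poles, and the disks $D(\xi,c|\xi|)$ are disjoint. Hence, for every $z$,
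\begin{equation}\label{sparse}
\sum_\xi\frac{\rho_\xi}{|z-\xi|}=o(1)\quad\text{once the largest term is omitted.}
\end{equation}

A set $S$ of poles is \textit{admissible of level $j$}, where $1\le j<J$, if it consists of a nonempty part of layer $j$ and all of the higher layers. We define
\[
f_S(z):=\frac{(z+s)^\kappa}{\prod_{\xi\in S}(1-z/\xi)},\qquad h_S(\xi):=\frac{|\operatorname{Res}_\xi f_S|}{\rho_\xi}\quad(\xi\in S),
\]
and we write $f$ for $f_S$ when $S$ contains all the poles.

\begin{lem}\label{lemheights}
Let $S$ be admissible of level $j$, and let $h_S^*$ be the maximum of $h_S$ over the poles of $S$ in layer $j$. Then $h_S^*\ge c\,r_j^\kappa/\delta$, and $h_S(\xi)\le h_S^*/10$ for all $\xi$ in higher layers.
\end{lem}

\begin{proof}
Let $r_jY$ be the part of $S$ in layer $j$. Put $Q(z)=\prod_{\zeta\in Y}(1-z/\zeta)$ and $y=\min_Y|Q'|\le2^m$. For every pole, $\frac14\le|1+s/\xi|^\kappa\le e$. If $\xi=r_j\zeta$ with $\zeta\in Y$, then $\delta h_S(\xi)=|\xi+s|^\kappa|P'(\zeta)/Q'(\zeta)|$. So \eqref{nodes} gives $\delta h_S^*\ge mr_j^\kappa/(4ey)$.

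If $\xi$ lies in layer $i>j$, then
\[
\delta h_S(\xi)=\frac{|\xi+s|^\kappa}{|Q(\xi/r_j)|\prod_{j<l<i}|P(\xi/r_l)|}.
\]
For $|z|\ge b\ge1+10^4/m$, Lemma \ref{lemcircle} gives $|Q(z)|\ge10^4e^{-1/2}y/m$ and $|P(z)|\ge10^4e^{-3/2}$. Since $r_i^\kappa=e^{i-j}r_j^\kappa$, we obtain $h_S(\xi)\le4e\,(10^{-4}e^{5/2})^{i-j}h_S^*\le h_S^*/10$.
\end{proof}

\textit{The skeleton.} Let $\Gamma$ be the union of $E$, the segment $[0,3]$, the arcs $\{\sqrt b\,r_je^{i\theta}:|\theta|\le\theta_1\}$ for $1\le j\le J$, and the radial segments from $\sqrt b\,\xi$ to
\[
y_\xi:=\xi+\rho_\xi\,\xi/|\xi|
\]
for all poles $\xi$. Thus $\Gamma$ is $E$ with a tree attached. Let $\Phi$ map its complement conformally onto $|w|>1$, fixing $\infty$. Put $g:=\log|\Phi|$ off $\Gamma$ and $g:=0$ on $\Gamma$.

We have $g(-4)\ge c$. By \eqref{nodes}, a point $-x<0$ is at distance at least $x/\sqrt m$ from $\Gamma$. So Harnack's inequality gives $g\ge c\,s^{C\sqrt m}$ on $[-4,-s]$. A pole $\xi$ of layer $j$ is reached from this interval along the circle $|z|=b^{-1/4}r_j$ and then radially, by a Harnack chain of $O(\log J)$ disks. Since $\log(1/s)=10^4J/m+O(1)$, there is an absolute constant $C_0$ such that, with
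\[
\eta:=\exp(-C_0J/\sqrt m),
\]
we have $s\ge\eta$, $\rho_\xi\ge\eta$, and
\begin{equation}\label{access}
g\ge3\eta\quad\text{on }D(-s,s/2)\text{ and on all the disks }D(\xi,\rho_\xi/2).
\end{equation}
We set
\[
N:=\lfloor\exp(J/m^{1/4})\rfloor.
\]
The notation $X\preceq Y$ means $|X|\le\eta^{-C}Y$ with an absolute constant $C$. Only finitely many such constants occur, and we take $m$ so large that $\eta^{-C}\le N^{1/100}$ for all of them.

\medskip
\textit{The comb.} By \eqref{access}, $f$ is analytic and zero-free in the Jordan domain $\{g<3\eta\}$, where $\log|f|=O(J^2)\preceq1$. Introduce coordinates $\tilde t$ and $t$ by
\[
\Phi(z)=\exp(\eta-2\pi i\tilde t/N),\qquad t=\tilde t+\frac{\log f(z)}{2\pi i}.
\]
For $|\im\tilde t|\le\eta N/7$, a suitable branch of $\log f$ is $N$-periodic in $\tilde t$, is $\preceq1$, and has derivative $\preceq1/N$. We can therefore write $z=\psi(t)$ on the strip $\Sigma:=\{|\im t|\le\eta N/8\}$. The map $\psi$ is analytic, $N$-periodic and injective modulo $N$, and $0<g<2\eta$ on its image. Put
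\[
\omega(t):=e^{-2\pi it/N},\qquad\ell(t,t'):=\log\Big|\frac{\psi(t)-\psi(t')}{\omega(t)-\omega(t')}\Big|.
\]
The function $\ell$ is harmonic in each variable, and \eqref{goluzin} gives
\begin{equation}\label{distortion}
e^{|\ell|}\preceq1\ \text{ on }\Sigma\times\Sigma;\qquad\text{in particular }\ (N|\psi'|)^{\pm1}\preceq1.
\end{equation}
Let $K_0\supset\Gamma$ be the closed Jordan domain bounded by $\psi(\R-i)$. The comb is
\[
K:=K_0\cup\{\psi(k-iy):\ k\in\Z,\ 0\le y\le1\},
\]
and its \textit{tips} are the $N$ points $\psi(k)$, $k\in\Z$.

The Green function of the complement of $K_0$ vanishes for $\im t=-1$ and is at most $2\eta$ on the upper edge of $\Sigma$. By the Bernstein--Walsh inequality, every polynomial $q$ of degree $n$ satisfies
\begin{equation}\label{BW}
|q(\psi(t))|\le\|q\|\exp\big(16n(1+\im t)_+/N\big),\qquad t\in\Sigma.
\end{equation}

Let $U:=\log|f|$ inside the curve $\psi(\R)$, and $U:=N(g-\eta)$ outside it. On $\psi(\Sigma)$ we have $U=\log|f|+2\pi(\im t)_+$. Hence $U$ is subharmonic, and its Riesz measure $\lambda$ is the image under $\psi$ of Lebesgue measure on $[0,N]$. Comparing the behavior at infinity, we get
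\begin{equation}\label{potential}
\int\log|z-x|\,d\lambda(x)=U(z)+Nc_0,\qquad c_0:=\eta+\log\operatorname{cap}\Gamma.
\end{equation}
Consequently, for $t\in\Sigma$,
\begin{equation}\label{trapezoid}
\sum_{k=1}^N\ell(t,k)+o(1)=\int_0^N\ell(t,x)\,dx=\log|f(\psi(t))|+Nc_0.
\end{equation}
The first equality holds because $\ell(t,\cdot)$ is harmonic and periodic in $\Sigma$, so that the error of the trapezoidal rule is $\preceq Ne^{-\pi\eta N/4}$. Define
\[
W(z):=\frac{e^{-Nc_0}}{f(z)}\prod_{k=1}^N(z-\psi(k)).
\]
By \eqref{trapezoid}, $|W(\psi(t))|=(1+o(1))|1-e^{-2\pi it}|$. As $W$ is analytic and zero-free on $K_0$, it follows that
\begin{equation}\label{W}
|W|\le1.01\text{ on }K,\qquad|W|\ge0.99\text{ on }K_0,\qquad(|W'|/N)^{\pm1}\preceq1\text{ at the tips}.
\end{equation}

\subsection{Leja sequences on the comb}

Suppose that a nonconstant polynomial $q$ attains its norm on $K$ at a point $z^*$ that is not a tip. Then $z^*=\psi(t^*)\in\partial K$. After an integer shift of $t$, either $t^*=-iy$ with $0<y\le1$, or $t^*=x-i$ with $|x|\le1/2$. We put
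\[
F(t):=q(\psi(t))/q(z^*),\qquad u:=\re F.
\]
The following situation cannot occur:
\begin{equation}\label{impossible}
u_y(t^*)>0\quad\text{and}\quad F''=o\big(u_y(t^*)\big)\text{ on }|t|\le2.
\end{equation}
Indeed, either $\re t^*=0$ or $u_x(t^*)=0$. So \eqref{impossible} would give $u(0)=1+u_y(t^*)\big(|\im t^*|+o(|t^*|^2)\big)>1$.

\begin{lem}\label{lemlow}
A polynomial $q$ of degree $1\le n\le N^{1/10}$ attains its norm on $K$ only at tips.
\end{lem}

\begin{proof}
Suppose otherwise, and normalize $q(z^*)=1$. By \eqref{distortion} and the distortion theorem, $K_0$ contains a disk $D(z_0,d)$ tangent to $\partial K_0$ at $z_1:=\psi(-i)$, with $1\le1/d\preceq1$. On this disk $v:=\re(1-q)\ge0$, and $\varepsilon:=v(z_0)>0$. By Carath\'eodory's inequality, the $k$-th Taylor coefficient of $q$ at $z_0$, $k\ge1$, has modulus at most $2\varepsilon d^{-k}$. Hence
\[
q'\preceq n^2\varepsilon,\qquad q''\preceq n^3\varepsilon\qquad\text{on }D(z_0,d+d/n).
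\]
This disk contains $\psi(t)$ for $|t|\le2$. In particular $v(z_1)\preceq n^2\varepsilon/N$.

At the point of $[z_1,z_0]$ at distance $N^{-1/2}$ from $z_1$, Harnack's inequality gives $v\ge\frac12\varepsilon N^{-1/2}$. By Taylor's formula, the inward normal derivative of $v$ at $z_1$ is at least $\varepsilon/4$. Thus $u_y(-i)\ge\varepsilon|\psi'(-i)|/4$, whereas $F''\preceq n^3\varepsilon/N^2$ on $|t|\le2$. This is the situation \eqref{impossible}.
\end{proof}

Now fix a Leja sequence on $K$ that starts at a tip. Let $V$ be the set of \textit{vacant} tips, those that are not zeros of $p_n$. We call $k\in\Z$ vacant if $\psi(k)\in V$, and occupied otherwise. We say that $p_n$ is \textit{regular} if there is an admissible set $S$ such that:
\begin{itemize}
\item[(a)] the zeros of $p_n$ other than tips are points $x_\xi$ with $|x_\xi-\xi|\le2\rho_\xi$, one for each pole $\xi\notin S$;
\item[(b)] if there is a pole $\xi\notin S$, then $\card V\le N^{2/3}$, and $|v|\ge2|\xi|$ for all $v\in V$ and all such $\xi$.
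\end{itemize}

\begin{lem}\label{lemfar}
Suppose that $p_n$ is regular and $z^*=a_{n+1}$ is not a tip. Then
\[
\card V\le N^{2/3},\qquad\sum_{v\in V}|z^*-v|^{-1}\preceq N^{2/3}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lemlow}, $n>N^{1/10}$. If $|z^*-x_\xi|<\eta$ for some $\xi$, the assertion follows from (b). So assume that this is not the case. With $q=p_n$ we have
\begin{equation}\label{split}
\log|F(t)|=\sum_k\log|\omega(t)-\omega(k)|+\chi(t),
\end{equation}
\[
\chi(t):=\mathrm{const}+\sum_k\ell(t,k)+\sum_{\xi\notin S}\log|\psi(t)-x_\xi|,
\]
where $k$ runs over the occupied integers modulo $N$. Put $\Delta:=\sqrt n$ if all zeros of $p_n$ are tips, and $\Delta:=N^{2/3}$ otherwise.

\textit{Step 1.} We claim that, for bounded $t$,
\begin{equation}\label{chi}
\nabla\chi\preceq\Delta/N,\qquad\nabla^2\chi\preceq\Delta/N^2.
\end{equation}
The terms containing $x_\xi$ satisfy these bounds by \eqref{distortion}. So it suffices to show that $\sum_k\ell(t,k)$ differs from a constant by $\preceq\Delta$ on $\Sigma$. If $\Delta=N^{2/3}$, this follows from \eqref{trapezoid} and (b).

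If all zeros are tips, we use the standard energy argument (cf.\ \cite{Pritsker}). By \eqref{BW} and \eqref{potential}, for $j<n$,
\[
\log|p_j(a_{j+1})|\ge\frac1N\int\log|p_j|\,d\lambda-16\ge jc_0-O(J^2).
\]
Let $\nu$ be the sum of the uniform probability measures on the circles $|z-a_i|=1/N$, $i\le n$. Its logarithmic energy satisfies
\[
I(\nu)\le n\log N-2\sum_{j<n}\log|p_j(a_{j+1})|\le-n^2c_0+O(nJ^2).
\]
Since $U\preceq1$ on the supports of $\nu$ and $\lambda$, \eqref{potential} now gives $I(\nu-\frac nN\lambda)\preceq n$. For a compactly supported Lipschitz function $h$,
\[
\Big|\int h\,d\big(\nu-\tfrac nN\lambda\big)\Big|^2\le\frac1{2\pi}\,\|\nabla h\|_{L^2}^2\,I\big(\nu-\tfrac nN\lambda\big).
\]
Take $h(\psi(t'))=\ell(t,t')$ for $|\im t'|\le\eta N/20$, cut off so that $\nabla h\preceq1$. By \eqref{trapezoid} we obtain $\sum_k\ell(t,k)-nc_0\preceq\sqrt n$. This proves \eqref{chi}.

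\textit{Step 2.} We show that no integer $|k|\le3$ is vacant. Put $\sigma:=\pi(N-\card V)/N\asymp n/N$. By \eqref{chi}, $\nabla\chi=o(\sigma)$. Since $|\omega(t)-\omega(k)|=|\omega(t)|\,|\omega(\bar t)-\omega(k)|$, formula \eqref{split} gives, for bounded $t$,
\begin{equation}\label{reflect}
|F(t)|=|F(\bar t)|\exp\big((2+o(1))\,\sigma\im t\big).
\end{equation}
Suppose that the claim fails for arbitrarily large $J$. Pass to a subsequence on which a fixed integer $k$ is vacant, $\sigma\to\sigma_0$ and $t^*\to t_0$.

Let $\sigma_0=0$. By \eqref{BW}, $F=O(1)$ on $|t|\le1/\sigma$. So $F'=O(\sigma)$ and $F''=O(\sigma^2)$ on $|t|\le2$. Then \eqref{reflect} gives $u_y(t^*)=(1+o(1))\sigma$, and we are in the situation \eqref{impossible}.

Let $\sigma_0>0$. By \eqref{BW} we may assume that $F$ converges locally uniformly to an entire function $F_0$, bounded in the lower half-plane, with $F_0(t_0)=1\ge\sup_\Z|F_0|$. By Hurwitz's theorem, the zeros of $F_0$ are simple and lie in $\Z\setminus\{k\}$. By \eqref{reflect}, $e^{i\sigma_0t}F_0(t)$ has equal moduli at conjugate points. It is therefore a unimodular multiple of a real entire function of type at most $\sigma_0$. Lemma \ref{lemmodel} forces $t_0=0$ and $\partial_y|F_0|(0)>0$. So for large $J$ we have $t^*=-iy$ with $y>0$ and $\partial_y|F|(t^*)>0$. This contradicts the maximality of $z^*$.

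\textit{Step 3.} Rewrite \eqref{split} as
\[
\log|F(t)|=\log|1-e^{-2\pi it}|-\sum_{\substack{1\le k\le N\\ k\text{ vacant}}}\log|\omega(t)-\omega(k)|+\chi(t).
\]
The first term has period $1$. On the segment $[t^*-1,t^*+1]$, the second $x$-derivative of the second term is $\sum\re(t-k)^{-2}$, summed over all vacant $k\in\Z$. By Step 2, this is at least $c\sum k^{-2}$. On the other hand, $|F(t^*\pm1)|\le1=|F(t^*)|$. Taking the second difference and using \eqref{chi}, we get $\sum k^{-2}\preceq\Delta/N^2$. By \eqref{distortion},
\[
\sum_{v\in V}|z^*-v|^{-2}\preceq\Delta.
\]
If $\Delta=\sqrt n$, this implies $\card V\le N^{2/3}$. Otherwise that bound is part of (b). The Cauchy--Schwarz inequality completes the proof.
\end{proof}

For a regular $p_n$ we can write, with a constant $\alpha$,
\[
\frac{p_n}{\|p_n\|}=W\,G\,Z,\qquad G:=\frac{\alpha f_S}{Q_V},\quad Q_V(z):=\prod_{v\in V}(z-v),\quad Z(z):=\prod_{\xi\notin S}\frac{z-x_\xi}{z-\xi}.
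\]
By \eqref{sparse}, \eqref{access} and (b), we have $|Z|\le6$ on $K$. Moreover, $Z=1+o(1)$ on $V$ and within distance $O(\rho_\xi)$ of each $\xi\in S$.

\begin{lem}\label{lemstep}
Suppose that $p_n$ is regular, $S$ has level $j$, and $z^*=a_{n+1}$ is not a tip. Then:
\begin{itemize}
\item[(i)] $|z^*-\xi^*|\le2\rho_{\xi^*}$ for a pole $\xi^*\in S$ of layer $j$;
\item[(ii)] $Q_V$ has no zeros in $|z|\le2r_j$, and $|\alpha/Q_V|\le2/h_S^*$ there.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Step 1.} Since $\card S>\kappa$, we have
\begin{equation}\label{fractions}
G(z)=\sum_{\xi\in S}\frac{c_\xi\rho_\xi}{z-\xi}+\sum_{v\in V}\frac{d_v}{z-v},\qquad|c_\xi|=\frac{|\alpha|\,h_S(\xi)}{|Q_V(\xi)|}.
\end{equation}
The inequality $|p_n(v)|\le\|p_n\|$ and \eqref{W} give $d_v\preceq1/N$. So, by Lemma \ref{lemfar}, the second sum is $o(1)$ at $z^*$. It is also $o(1)$ on $\Gamma$, because $1/|z-v|\preceq1$ there. Evaluating $G$ at $y_\xi$, for the pole with the largest $|c_\xi|$, we see from \eqref{sparse} and \eqref{W} that all $|c_\xi|\le1.02$.

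At $z^*$ we have $|GZ|\ge0.99$. Hence one term of the first sum, corresponding to a pole $\xi^*$, has modulus at least $1/7$, and the other terms add up to $o(1)$. Then $|z^*-\xi^*|\le8\rho_{\xi^*}$, so $Z(z^*)=1+o(1)$, and that term in fact has modulus at least $0.98$. Since $|z^*-\xi^*|\ge\rho_{\xi^*}/2$, we conclude that
\begin{equation}\label{peak}
|z^*-\xi^*|\le2\rho_{\xi^*},\qquad|c_{\xi^*}|\ge0.49.
\end{equation}

\textit{Step 2.} Put $r:=|\xi^*|$. We claim that
\begin{equation}\label{flat}
r=O(r_j),\qquad Q_V(rz)/Q_V(0)\to1\ \text{ locally uniformly in }\C.
\end{equation}
It suffices to prove this along a subsequence of any given sequence of cases with $J\to\infty$, so we pass to subsequences freely.

Put $\xi':=\xi/r$ and $\beta_\xi:=c_\xi\rho_\xi/(\delta\xi)$. Then $\beta_\xi=O(1)$ and $|\beta_{\xi^*}|\ge c$. The contribution of the first sum in \eqref{fractions} to $G(rz)/\delta$ is
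\[
\beta+\sum_{|\xi'|\le1}\frac{\beta_\xi\,\xi'}{z-\xi'}+\sum_{|\xi'|>1}\frac{\beta_\xi\,z}{z-\xi'},
\]
where $\beta$ is a constant. The points $\xi'$ belong to the fixed set $\{b^i\zeta_\nu:i\in\Z\}$. After division by $1+|\beta|$, these functions therefore converge to a function $G_0$ meromorphic in $\C\setminus\{0\}$. It is $O(\log|z|)$ on the circles $|z|=b^{i+1/2}$ as $i\to\infty$. Also $G_0\not\equiv0$: it has a pole if $\beta$ stays bounded, and it is a unimodular constant if $|\beta|\to\infty$.

On the circle $|z|=x$, the contribution of the second sum is $\preceq N^{-1}\sum_v\big|x-|v|/r\big|^{-1}$. The integral of the power $9/10$ of this bound over a bounded interval of $x$ is $\preceq N^{2/3-9/10}$, which tends to zero. So, along a subsequence,
\[
\widetilde G(z):=\frac{G(rz)}{\delta(1+|\beta|)}\to G_0(z)\quad\text{uniformly on almost every circle }|z|=x.
\]
Choose such a circle with $x>1$, free of zeros and poles of $G_0$. The winding numbers of $\widetilde G$ along it are bounded, and $\widetilde G$ has only $\kappa$ zeros in $\C$. Hence it has a bounded number of poles inside the circle. This proves $r=O(r_j)$.

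We may now assume that $r^{-\kappa}f_S(rz)$ converges to a meromorphic function $f_0$, with $\log|1/f_0(z)|\le O(\log^2|z|)$ as $z\to\infty$. The polynomials
\[
\widetilde Q(z):=r^{-\kappa}f_S(rz)/\widetilde G(z)
\]
are constant multiples of $Q_V(rz)$. They converge uniformly on almost every circle, hence locally uniformly, to the entire function $Q_0=f_0/G_0\not\equiv0$.

Every $v\in V$ satisfies $|v+s|\ge cr$, by \eqref{access} if $j=1$ and by (b) if $j>1$. If some $v/r$ stayed bounded, we would therefore have
\[
|\widetilde Q'(v/r)|\ge r^{-\kappa}|f_S(v)|\,\frac{\delta r}{|d_v|}\ge\frac{c\,\delta r}{|d_v|}\to\infty,
\]
which is impossible. So $Q_0$ has no zeros. Then $1/Q_0=G_0/f_0$ is a zero-free entire function of order zero, hence a constant. This proves \eqref{flat}.

\textit{Step 3.} By \eqref{flat} and the bound $|c_\xi|\le1.02$ in layer $j$, we have $|\alpha|h_S^*\le1.03\,|Q_V(0)|$. Together with \eqref{flat}, this gives (ii). If $\xi^*$ belonged to a higher layer, Lemma \ref{lemheights} would give $|c_{\xi^*}|\le0.11$, contrary to \eqref{peak}. This proves (i).
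\end{proof}

\begin{prop}\label{propcomb}
Let $A>0$, let $m$ be large with $m^{1/4}>A+3$, and let $J$ be sufficiently large. Then every Leja sequence on $K$ that starts at a tip satisfies $\Lambda_n>n^A$ for some $2\le n\le2N$.
\end{prop}

\begin{proof}
The polynomial $p_1$ is regular. If $p_n$ is regular and $a_{n+1}$ is a tip, then $p_{n+1}$ is regular. If $a_{n+1}$ is not a tip and $S$ has level less than $J-1$, then Lemmas \ref{lemfar} and \ref{lemstep} show that $p_{n+1}$ is regular, with $S$ replaced by $S\setminus\{\xi^*\}$. A regular polynomial has degree at most $N+mJ\le2N$. Hence there is $2\le n\le2N$ such that $p_n$ is regular, $S$ has level $J-1$, and $a_{n+1}$ is not a tip.

The curve $\psi(\R)$ separates $0$ from $-s$, so there is a tip $a$ with $|a|\le2s$. By Lemma \ref{lemstep}(ii), $a$ is a zero of $p_n$. By the same statement and Lemma \ref{lemheights},
\[
|G(a)|\le|f_S(a)|=O(s^\kappa)=O(e^{-J}).
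\]
Now \eqref{W} gives $|p_n'(a)|/\|p_n\|\preceq Ne^{-J}$. Therefore
\[
\Lambda_n\ge\frac{\|p_n\|}{|p_n'(a)|\diam K}\ge e^JN^{-2}\ge N^{m^{1/4}-2}>(2N)^A.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thlower}.} Call a continuum \textit{$A$-bad} if there is $n_0$ such that every standard Leja sequence on it has $\Lambda_n>n^A$ for some $2\le n\le n_0$.

This property is open in the Hausdorff metric. Indeed, suppose that continua $X_i$ converge to a continuum $X$, and that each carries a standard Leja sequence with $\Lambda_n\le n^A$ for $2\le n\le n_0$. Along a subsequence, the first $n_0$ points converge to the first $n_0$ points of a standard Leja sequence on $X$. These limits are distinct, so the Lebesgue constants converge and obey the same bounds.

By Baire's theorem, it remains to show that for each integer $A\ge1$ the $A$-bad curves are dense in $\mathcal J$. Polygonal curves are dense, so let $\gamma\in\mathcal J$ be polygonal and let $E$ be the closed domain it bounds. Choose new coordinates, with an arbitrarily small unit of length, in which $3\in E\subset\{\re z\ge3\}$, and construct the comb $K$. The first point of a standard Leja sequence maximizes the modulus of a linear polynomial, so it is a tip by Lemma \ref{lemlow}. By Proposition \ref{propcomb} and the maximum modulus principle, $\partial K$ is $A$-bad. As $\nu\to\infty$, the Jordan curves
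\[
\gamma_\nu(x):=\psi\big(x-i\min\{1,\nu\operatorname{dist}(x,\Z)\}\big),\qquad0\le x\le N,
\]
converge to $\partial K$ in the Hausdorff metric. So they are $A$-bad for large $\nu$.

Finally, we check that they are close to $\gamma$. For fixed $m$, the continua $\Gamma$ are locally connected uniformly in $J$. Indeed, for each $i\ge0$ the part of $\Gamma$ in $|z|\le b^{1/2-i}$ is connected, while the rest is independent of large $J$ apart from the positions of finitely many endpoints $y_\xi$, which converge. The maps $\Phi^{-1}$ are therefore equicontinuous. As $J\to\infty$ we get $\gamma_\nu(x)-\Phi^{-1}(\omega(x))\to0$, uniformly in $x$ and $\nu$.

The closed path $\Phi^{-1}(\omega(x))$ runs once around $\partial E$, with a single excursion from the point $3$ that stays in $\overline D(0,3)$. Hence, after reparametrization, $\gamma_\nu$ is within $7$ units of $\gamma$. Since the unit was arbitrarily small, the $A$-bad curves are dense. \hfill$\Box$

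\end{document}
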